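# Backing off from Convexity: Concentration of Spectral Measure for All Lipschitz Metrics of Sub-Gaussian MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many performance metrics of a random multiple-input-multiple-output (MIMO) channel are averages of a Lipschitz function over its singular values. Chen, Goldsmith and Eldar, building on work of Guionnet and Zeitouni, placed such a metric in a confidence interval of width $O(1/n)$. They assumed either that the entries obey a logarithmic Sobolev inequality, or that the entries are bounded and the function is convex. We show that neither assumption is needed. The same bound holds, at every confidence level, for every Lipschitz function and all independent sub-Gaussian entries of unit variance. The result allows arbitrary transmit correlation and aspect ratio, and extends to unequal variances, to a line-of-sight component and to Wigner matrices. It becomes false if the variances may degenerate. For bounded entries with arbitrary variances we obtain width $O(n^{-5/6})$, and the optimal tail exponent for deviations above $n^{-1/2}$.

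## I. Introduction

The mutual information of a vector channel and the error of linear estimation from its output are *linear spectral statistics*: each is the sum of a function $g$ over the singular values of the channel matrix. Limit theorems describe these sums as the number $n$ of antennas grows. A system of fixed size calls instead for bounds that hold for each $n$ and each outage probability.

Chen, Goldsmith and Eldar [1, Theorem 1] gave such bounds. With probability $1-O(e^{-c\beta^2})$, their normalized metric lies within $O((1+\beta)/n)$ of a quantity that is often computable. The function $g$ may be any Lipschitz function if the entries satisfy a logarithmic Sobolev inequality (LSI). This excludes every discrete law, including random binary spreading sequences. For bounded entries $g$ must be convex. For other laws $g$ must be convex, and a truncation widens the interval. This paper removes these restrictions for sub-Gaussian entries.

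### A. Related Work

The two hypotheses in [1] come from Guionnet and Zeitouni [2]. They reflect a real obstacle: general Lipschitz functions of independent signs have no dimension-free concentration. For sub-Gaussian variables even convex functions lose a logarithm, as shown by Huang and Tikhomirov [3].

For bounded entries and non-convex $g$, approximation by convex pieces in [2] gives a tail exponent of order $n^2\delta^4$ for deviations $\delta\gtrsim n^{-1/2}$. The survey [4] states the exponent $n^2\delta^2$ in that range and attributes it to the same approximation. Rank inequalities give the exponent $n\delta^2$ for functions of bounded variation [5]. Delyon [6] applied the entropy method to Wishart matrices and twice differentiable functions.

More is known about the variance alone. The order $n^{-2}$ was proved by Shcherbina [7] for $g\in H^{3/2+\epsilon}$. For Wigner matrices, Sosoe and Wong [8] reached $H^{1+\epsilon}$, and $C^{1-\epsilon}$ under moment matching. Landon and Sosoe [9] reached $H^{1/2+\epsilon}$ in the bulk for entries with smooth densities. These results include some non-Lipschitz functions. They do not cover all Lipschitz functions of a sign matrix, and they give no Gaussian tails.

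Our proof borrows several ideas. We use the entropy method [10], and Poisson smoothing as in [7], [8]. We control Schur complements on short scales by quadratic-form estimates, following Erdős, Schlein and Yau [11]. We pass between scales by resolvent monotonicity, as in [12].

### B. Contributions

Theorem 1 proves the LSI-type bound for all Lipschitz functions and all non-degenerate sub-Gaussian entries. Proposition 1 shows that non-degeneracy cannot be omitted. Theorem 2 treats bounded entries with no condition on the variances.

There are two main ingredients. The first is a substitute for the LSI that holds for discrete laws, at the price of a third derivative. The second is a smoothing of the metric on a scale set by the random spectrum itself, which makes that third derivative small. No local spectral law is used.

### C. Organization and Notation

Section II describes the entry distributions, Section III states the results, Section IV gives examples, and Section V lists what remains open. Proofs are in the appendices.

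We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, $\|g\|_{\mathcal L}$ for the Lipschitz constant, and KL for relative entropy. For a matrix, $\operatorname{Im}B=(B-B^*)/2\mathrm i$. Constants $c,C,C_0,\dots$, and those implicit in $\lesssim$ and $\asymp$, depend only on the parameter $K$ below.

## II. Two Families of Probability Measures

The *coordinates* of a random matrix are its entries in the real case, and their real and imaginary parts in the complex case. They are always independent, but need not be identically distributed.

**Definition 1 (Non-Degenerate Sub-Gaussian Distribution).** A real random variable $\xi$ belongs to $\mathrm{SG}(K)$ if
$$\mathbb E\xi=0,\qquad \mathbb E\xi^2\ge1,\qquad \mathbb Ee^{\xi^2/K^2}\le2 .$$

Every centered, non-constant sub-Gaussian law belongs to some $\mathrm{SG}(K)$ after rescaling.

**Definition 2 (Bounded Distribution).** A real random variable $\xi$ is bounded by $D$ if $|\xi|\le D$ almost surely. Its mean and variance are unrestricted.

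## III. Concentration of Spectral Measure without Convexity

Let $M$ be a random $n\times m$ matrix. Let $A\in\mathbb C^{n\times m}$ and $R\in\mathbb C^{m\times m}$ be deterministic, with $\|R\|\le\rho$, and put $Y=A+MR$. Following [1], where $A=0$, define
$$f_0(M)=\frac1n\sum_{i=1}^{\min(m,n)}f\Big(\lambda_i\Big(\frac1nYY^*\Big)\Big),\qquad \mathcal E(f)=\mathbb Ee^{nf_0(M)} .$$
Our only assumption on $f$ is that $g(x)=f(x^2)$ is real-valued and Lipschitz on $[0,\infty)$.

### A. Sub-Gaussian Entries

Let $P_i=\mathbb E(MRR^*M^*)_{ii}$ be the mean power in row $i$, and set
$$\omega=\max_i\sqrt{P_i}-\min_i\sqrt{P_i},\qquad \sigma=\|g\|_{\mathcal L}\Big(\rho+\frac{\omega+\|A\|}{\sqrt n}\Big).$$

**Theorem 1.** *Suppose that the coordinates of $M$ belong to $\mathrm{SG}(K)$. Then for all real $\theta$,*
$$\log\mathbb Ee^{\theta n(f_0-\mathbb Ef_0)}\le C\theta^2\sigma^2. \tag{1}$$
*Consequently, for every $\beta>0$, with probability at least $1-2e^{-\beta^2}$,*
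$$|f_0-\mathbb Ef_0|\le\frac{C\beta\sigma}{n}\qquad\text{and}\qquad-\frac{C(\beta\sigma+\sigma^2)}n\le f_0-\frac1n\log\mathcal E(f)\le\frac{C\beta\sigma}n. \tag{2}$$

*Proof.* See Appendices A–F. ∎

*Remark 1.* If $A=0$ and the entries of each column have equal variances, then $\omega=0$ and $\sigma=\rho\|g\|_{\mathcal L}$ for all $m$, $n$ and $R$. Up to the constant, (2) is then the conclusion that [1, Theorem 1] draws from an LSI. In general $\omega\le K\rho\sqrt m$, so unequal variances cost only a constant when $m=O(n)$.

*Remark 2.* The order $1/n$ is optimal, by the central limit theorem for linear statistics [7]. Sub-Gaussian tails are necessary for (1), as $m=n=1$ and $g(x)=x$ show.

The proof also covers the Hermitian model of [2].

**Corollary 1.** *Let $H=A+M$, where $A$ and $M$ are $n\times n$ Hermitian, $A$ is deterministic, and the real diagonal entries of $M$ and its coordinates above the diagonal are independent and in $\mathrm{SG}(K)$. For Lipschitz $g:\mathbb R\to\mathbb R$, the variable $Z=\operatorname{tr}g(H/\sqrt n)$ satisfies*
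$$\log\mathbb Ee^{\theta(Z-\mathbb EZ)}\le C\theta^2\|g\|_{\mathcal L}^2\big(1+\|A\|/\sqrt n\big)^2 .$$

*Proof.* See Appendix F. ∎

### B. Degenerate Variances

One might hope to delete the condition $\mathbb E\xi^2\ge1$. This fails even for linear $g$.

**Proposition 1.** *For each $n\ge2$ there is an $n\times n$ matrix $M$ with i.i.d. symmetric entries and $\mathbb Ee^{M_{ij}^2}\le2$ such that, for $A=0$, $R=I$ and $g(x)=x$,*
$$\operatorname{Var}(nf_0)\ge\tfrac12e^{-4}\log n .$$

*Proof.* See Appendix H. ∎

For bounded entries the condition can be deleted, with a loss at moderate confidence levels.

**Theorem 2.** *Suppose that the coordinates of $M$ are bounded by $D$, and let $A$ be arbitrary. For every $\beta>0$, with probability at least $1-2e^{-\beta^2}$,*
$$|f_0-\mathbb Ef_0|\le\frac{CD\rho\|g\|_{\mathcal L}}n\big(\beta+n^{1/6}\beta^{2/3}\big),$$
*where $C$ is an absolute constant.*

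*Proof.* See Appendix G. ∎

For fixed $\beta$ the width is $O(n^{-5/6})$, against about $n^{-1/2}$ from [2], [5]. For $\beta\ge\sqrt n$ it has the same order as for convex $g$.

## IV. Some Canonical Examples

### A. Mutual Information

Let $H$ be a real $n_{\rm r}\times n_{\rm t}$ channel matrix, and let $\mathcal I=\log\det(I+\mathsf{SNR}\,HH^*/n_{\rm t})$.

**Corollary 2.** *Suppose that the entries of $H$ have unit variance and belong to $\mathrm{SG}(K)$. Put $\gamma=\mathsf{SNR}\cdot\min(1,n_{\rm r}/n_{\rm t})$. With probability at least $1-2e^{-\beta^2}$,*
$$-C(\beta\sqrt\gamma+\gamma)\le\mathcal I-\log\sum_{i\ge0}\binom{n_{\rm r}}i\binom{n_{\rm t}}i\,i!\Big(\frac{\mathsf{SNR}}{n_{\rm t}}\Big)^i\le C\beta\sqrt\gamma .$$

*Proof.* See Appendix H. ∎

Outside the LSI case, the interval in [1, Theorem 2] has a width per antenna that does not tend to zero. For bounded entries this could already be repaired by writing $g$ as a difference of convex functions. Corollary 2 covers all sub-Gaussian laws.

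### B. All Lipschitz Metrics at Once

Let $\hat\mu$ be the empirical law of the $n$ eigenvalues of $(YY^*/n)^{1/2}$. The Wasserstein distance $W_1(\hat\mu,\mathbb E\hat\mu)$ is the largest deviation of any 1-Lipschitz metric from its mean.

**Corollary 3.** *In Theorem 1, suppose that $\rho\le1$ and $\omega+\|A\|\le\sqrt n$. For all $\delta\ge Cn^{-2/3}$,*
$$\mathbb P\big(W_1(\hat\mu,\mathbb E\hat\mu)>\delta\big)\le Ce^{-cn^2\delta^2}.$$

*Proof.* See Appendix H. ∎

## V. Conclusions and Future Directions

For non-degenerate sub-Gaussian channels, concentration of spectral measure at the Gaussian rate needs neither convexity nor an LSI.

We have not settled whether the term $n^{1/6}\beta^{2/3}$ can be removed from Theorem 2, or the term $\omega+\|A\|$ from Theorem 1. For degenerate variance profiles our results therefore complement those of [1], [2] and do not contain them. We have also not treated heavy tails or computed the constants.

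## Appendix A: Standard Tools and an Entropy Inequality

We use four known facts.

**(T1) Entropy method [10].** Let $P$ be a product law and $d\nu_\theta\propto e^{\theta F}dP$. Then $\mathrm{KL}(\nu_\theta\|P)\le\sum_e\mathbb E_{\nu_\theta}\mathrm{KL}(\nu_{\theta,e}\|P_e)$, where $\nu_{\theta,e}$ is the conditional law of coordinate $e$ given the others. If $\mathrm{KL}(\nu_\vartheta\|P)\le V\vartheta^2$ for $0<\vartheta\le\theta$, then $\log\mathbb Ee^{\theta(F-\mathbb EF)}\le V\theta^2$.

**(T2) Hanson–Wright and Hoeffding inequalities [13].** If $\xi$ has independent $\mathrm{SG}(K)$ coordinates and $X=\xi^TS\xi+a^T\xi$, then
$$\mathbb P(|X-\mathbb EX|>s)\le C\exp\Big(-c\min\Big\{\frac{s^2}{\|S\|_F^2+\|a\|^2},\frac s{\|S\|}\Big\}\Big).$$

**(T3) Mirsky's inequality [14].** Ordered singular values satisfy $\sum_a|s_a(Y)-s_a(Y')|\le\|Y-Y'\|_*$. The same holds for ordered eigenvalues of Hermitian matrices.

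**(T4) Schwarz–Pick lemma.** A holomorphic self-map $h$ of the upper half-plane satisfies $|h'(z)|\le\operatorname{Im}h(z)/t$ at $z=x+\mathrm it$. Hence $|h|$ and $\operatorname{Im}h$ change by a factor at most $r$ between $x+\mathrm it$ and $x+\mathrm irt$, for $r\ge1$. They change by a bounded factor on the disc $|z'-z|\le3t/4$.

The following lemma replaces the LSI.

**Lemma 1.** *There is $c_0>0$ with the following property. Let $\xi\in\mathrm{SG}(K)$ have law $P$, let $\varphi\in C^3(\mathbb R)$ satisfy $|\varphi''|\le c_0$, and let $d\nu=h\,dP$ with $h=e^\varphi/\mathbb Ee^\varphi$. Then*
$$\mathrm{KL}(\nu\|P)\lesssim\mathbb E_\nu\Big[\varphi'(\xi)^2+\int_{\mathbb R}e^{-|u|}\varphi'''(\xi+u)^2du\Big].$$

*Proof.* Let $\xi'$ be an independent copy of $\xi$. Jensen's inequality, symmetrization and $(e^a-e^b)/(a-b)\le(e^a+e^b)/2$ give
$$\mathrm{KL}\le\mathbb E_\nu\varphi-\mathbb E\varphi\le\tfrac12\mathbb E\big[h(\xi)(\varphi(\xi)-\varphi(\xi'))^2\big]. \tag{3}$$
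Assume $\varphi(0)=0$, and put $a=\varphi'(0)$ and $b=\varphi''(0)$. Then $|\varphi(x)-ax|\le c_0x^2/2$.

*Case $|a|\ge1$.* The variational formula for relative entropy gives $\mathbb E_\nu\xi^2\le K^2(\mathrm{KL}+1)$. By the first inequality in (3),
$$\mathrm{KL}\le|a|K\sqrt{\mathrm{KL}+1}+\tfrac12c_0K^2(\mathrm{KL}+2).$$
So $\mathrm{KL}\lesssim a^2$ and $\mathbb E_\nu\xi^2\lesssim a^2$, uniformly in small $c_0$. Also $a^2\le2\mathbb E_\nu\varphi'^2+2c_0^2\mathbb E_\nu\xi^2$. For small $c_0$ this gives $a^2\le4\mathbb E_\nu\varphi'^2$, as required.

*Case $|a|<1$.* Now $h(x)^{\pm1}\lesssim e^{|x|+c_0x^2/2}$. Hence $\mathbb E_\nu e^{|\xi|}\lesssim1$, and $\bar\xi=\mathbb E_\nu\xi$ is bounded. By Cauchy–Schwarz,
$$1\le\big(\mathbb E(\xi-\bar\xi)^2\big)^2\le\operatorname{Var}_\nu(\xi)\;\mathbb E\big[(\xi-\bar\xi)^2/h\big]\lesssim\operatorname{Var}_\nu(\xi).$$
It follows that $a^2+b^2\lesssim\mathbb E_\nu(a+b\xi)^2$.

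Put $\Delta^2=\int e^{-|u|}\varphi'''(u)^2du$. The remainder $r(x)=\varphi(x)-ax-bx^2/2$ satisfies $|r(x)|+|r'(x)|\lesssim e^{|x|/2}\Delta$. Thus (3) yields
$$\mathrm{KL}\le\mathbb E_\nu\varphi^2+\mathbb E\varphi^2\lesssim a^2+b^2+\Delta^2\lesssim\mathbb E_\nu\varphi'^2+\Delta^2 .$$
Finally, $\int e^{-|u|}\varphi'''(\xi+u)^2du\ge e^{-|\xi|}\Delta^2$ and $\mathbb E_\nu e^{-|\xi|}\gtrsim1$. ∎

## Appendix B: Localization of the Spectrum

By rescaling, we assume from now on that $\|R\|\le1$ and $\|g\|_{\mathcal L}\le1$. We study
$$F=\sum_{a=1}^ng(s_a),$$
where $s_1,\dots,s_n$ are the eigenvalues of $(YY^*)^{1/2}$. Put $L=\sqrt n+\omega+\|A\|$. Inequality (1) becomes $\log\mathbb Ee^{\theta(F-\mathbb EF)}\lesssim\theta^2L^2$.

Let $x_0=\max_i\sqrt{P_i}$. Since the variances are at least one, $x_0\ge\|R\|_F$.

**Lemma 2.** *For a suitable $C_0$, let $J=[x_0-C_0L,\,x_0+C_0L]\cap[0,\infty)$ and $T=\sum_a\operatorname{dist}(s_a,J)$. Then $\mathbb P(T>C\beta\sqrt n)\le2e^{-\beta^2}$ for all $\beta>0$.*

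*Proof.* Let $X=MRR^*M^*$, and let $\mathcal S_j$ be the set of Hermitian $n\times n$ contractions of rank at most $j$. For $S\in\mathcal S_j$, the quadratic form $\operatorname{tr}(SX)$ has Frobenius norm $\lesssim\sqrt j\,x_0$ and operator norm at most one.

The set $\mathcal S_j$ has a $\frac14$-net in operator norm of size $e^{Cjn}$. The difference between a point and its net approximation has the form $(S_1+S_2)/4$ with $S_1,S_2\in\mathcal S_j$. So the supremum of the modulus of a linear functional is at most twice its maximum on the net.

By (T2) and a union bound, with probability at least $1-2e^{-\beta^2}$ we have, for all $j\le n$ and $S\in\mathcal S_j$,
$$|\operatorname{tr}S(X-\mathbb EX)|\lesssim j(x_0\gamma_j+\gamma_j^2),\qquad\gamma_j=\sqrt{n+\beta^2/j}.$$
Moreover $\mathbb EX=\operatorname{diag}(P_i)$, so $\|\mathbb EX-x_0^2I\|\le2x_0\omega$.

Take any $j$ eigenvalues $\tilde s_a$ of $X^{1/2}$, and let $d$ be the average of $|\tilde s_a-x_0|$ over them. Choose $S$ to be a signed sum of the corresponding rank-one eigenprojections. This gives
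$$d\max(x_0,d)\le\frac1j\sum|\tilde s_a^2-x_0^2|\lesssim x_0(\gamma_j+\omega)+\gamma_j^2,$$
so $d\lesssim\gamma_j+\omega$. Since $|s_a-\tilde s_a|\le\|A\|$, any $j$ of the numbers $|s_a-x_0|$ sum to at most $C_0jL+C\beta\sqrt n$. Apply this to those $s_a$ that lie outside $J$. ∎

## Appendix C: The Adaptive Smoothing Scale

Fix $k$ with $4\le k\le n$, and put $\ell=k/\sqrt n$. Sums over $\lambda$ run over the $2n$ points $\pm s_a$. With $p_t(x)=t/(t^2+x^2)$, define
$$N(x,t)=t\sum_\lambda p_t(x-\lambda),\qquad\mu(x,t)=1+\frac{N(x,t)+t^2}k .$$
Thus $N$ is a soft count of the points within distance $t$ of $x$. The smoothing scale $\eta=\eta(x)$ is given by
$$\eta^{20}=\ell^{20}+\int_0^\infty\Big(\frac t{\mu(x,t)^2}\Big)^{20}\frac{dt}t. \tag{4}$$
We also need the weights
$$v=\frac t{\mu^2\eta},\qquad w=v^{20}+\min\Big(\frac t\eta,\frac\eta t\Big)^{18},\qquad W=w\max\Big(1,\frac\eta t\Big)^{16}.$$

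**Lemma 3.** *For every configuration of at most $2n$ real points:*

*(a) $\ell\le\eta\lesssim\sqrt n$, $\ v\lesssim1$, $\ \int_0^\infty W\,dt/t\lesssim1$, and $\int_0^\infty W\,dt\lesssim\sqrt n$.*

*(b) For every real $x'$, $\ \int_{\mathbb R}\int_0^\infty W(x,t)\,p_t(x-x')\,\frac{dt}t\,dx\lesssim1$.*

*(c) $\int_J\mu(x,\eta(x))\,dx\lesssim L$.*

*Proof.* Three properties can be checked term by term.

- (i) As functions of $t$, $\mu$ is nondecreasing and $(\mu-1)/t^2$ is nonincreasing.
- (ii) $\mu(x,t)\asymp\mu(x',t)$ when $|x-x'|\le t$.
- (iii) If $I\ni x'$ is an interval of length $t$ and $s\le t$, then $\int_I(\mu(x,s)-1)\,dx\lesssim s\,\mu(x',t)$.

*Part (a).* Restrict the integral in (4) to $[t,2t]$ and use (i). This gives $v\lesssim1$, that is,
$$\mu(x,t)\gtrsim(t/\eta(x))^{1/2}. \tag{5}$$
From $\mu\ge1+t^2/k$ we get $\eta\lesssim\ell+\sqrt k\lesssim\sqrt n$. For $t\ge\sqrt n$ we have $\mu\asymp t^2/k$, so comparison with $t=\sqrt n$ gives
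$$v\lesssim(\sqrt n/t)^3 .\tag{6}$$
Now $W\le2(t/\eta)^2$ for $t\le\eta$, and $W=v^{20}+(\eta/t)^{18}$ for $t\ge\eta$. Together with $\int v^{20}dt/t\le1$ and (6), this proves (a).

*Slow variation of $\eta$.* Put $r=|x-x'|$ and $\eta'=\eta(x')$. In (4), use (ii) for $t\ge r$. For $t\le r$ use $\mu(x,t)\gtrsim1+(t/r)^2\mu(x',r)$. With (5), we obtain
$$\eta(x)\lesssim\eta'+r\,\mu(x',r)^{-1/2}\lesssim\eta'^{1/4}(\eta'+r)^{3/4}. \tag{7}$$
By symmetry, $\eta(x)+r\asymp\eta'+r$.

*An averaging estimate.* Let $\chi(s)=\min(s^2,s^{-1/4})$. We claim that for every interval $I$ of length $t$,
$$\int_Iv(x,t)^4\,\mu(x,\eta(x))\,dx\lesssim\int_I\chi(t/\eta(x))\,dx. \tag{8}$$
Fix $x'\in I$, put $\mu'=\mu(x',t)$, and let $x\in I$. By (ii), and by (5) at height $t/\mu'$,
$$v^2\lesssim v^{1/2}\lesssim\mu'^{-1/2}\mu(x,t/\mu').$$
Since $t/\mu'^2\asymp v\eta$, property (i) gives
$$v^2\big(\mu(x,\eta)-1\big)\lesssim\mu(x,t/\mu'^2)-1 .$$
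Add these bounds, and apply (iii) and (5):
$$\frac1t\int_Iv^2\mu(x,\eta)\,dx\lesssim\mu'^{-1/2}\lesssim\min\{1,(\eta'/t)^{1/4}\}.$$
On $I$ we also have $v\lesssim t/(t+\eta)\asymp t/(t+\eta')$. So the left side of (8) is $\lesssim t\,\chi(t/\eta')$. Averaging over $x'\in I$ proves (8).

*Part (b).* We have $W\lesssim v^4+\chi(t/\eta)$, and $p_t$ varies by a bounded factor on intervals of length $t$. By (8) we may therefore replace $W$ by $\chi(t/\eta)$. Integrating in $t$ and using (7), we get the bound
$$\int_{\mathbb R}\frac{\eta(x)^{1/4}\,dx}{(\eta(x)+|x-x'|)^{5/4}}\lesssim\int_{\mathbb R}\frac{\eta'^{1/16}\,dx}{(\eta'+|x-x'|)^{17/16}}\lesssim1 .$$

*Part (c).* Since $1=(\ell/\eta)^{20}+\int v^{20}dt/t$, property (i) gives
$$\mu(x,\eta)\le\mu(x,\ell)+\int_0^\infty v^{20}\mu(x,\eta)\,\frac{dt}t .$$
The first term has integral over $J$ at most $2|J|+2\pi\sqrt n$. In the second, cover $J$ by adjacent intervals of length $t$ and apply (8). Heights $t\le L$ contribute $O(L)$, because $\int\chi(s)\,ds/s<\infty$. By (6), heights $t>L$ contribute $\lesssim\int_L^\infty(\sqrt n/t)^3dt\le L$. ∎

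We now smooth $F$. For $z$ in the upper half-plane let $U(z)=\sum_\lambda\log(z-\lambda)$, with arguments in $(0,\pi)$. Define
$$\Theta(x,t)=\frac1\pi\operatorname{Im}\big[2U(x+\mathrm it)-U(x+2\mathrm it)\big]=\sum_\lambda\kappa\Big(\frac{\lambda-x}t\Big),$$
where $\kappa(s)=\frac12+\frac1\pi(2\arctan s-\arctan\frac s2)$. The functions $\kappa-\mathbf 1_{s>0}$, $\kappa'$ and $(s\partial_s)^j\kappa$ for $1\le j\le3$ are all $O((1+s^2)^{-1})$. Hence
$$|\Theta(x,t)-\#\{\lambda>x\}|\lesssim N(x,t),\qquad|(t\partial_t)^j\Theta|\lesssim N(x,t)\quad(1\le j\le3). \tag{9}$$
The smoothed statistic is
$$\tilde F=\int_Jg'(x)\,\Theta(x,\eta(x))\,dx .$$
By (9) and Lemma 3(c),
$$|F-n\,g(\min J)-\tilde F|\le T+CkL. \tag{10}$$

## Appendix D: Derivatives of the Smoothed Statistic

**Removing one column.** Let $\xi$ be column $j$ of $M$. Write row $j$ of $R$ as $\rho_jr^*$, where $\|r\|=1$ and $0<\rho_j\le1$. Columns with $\rho_j=0$ do not affect $Y$ and are ignored. Put
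$$y=Yr=b+\rho_j\xi,\qquad Y_0=Y(I-rr^*).$$
Neither $b$ nor $Y_0$ depends on $\xi$, and $YY^*=Y_0Y_0^*+yy^*$. For $z=x+\mathrm it$, set
$$G=z(YY^*-z^2)^{-1},\qquad B=z(Y_0Y_0^*-z^2)^{-1},\qquad Q=z+y^*By .$$
The rank-one update formulas give
$$\frac{\det(z^2-YY^*)}{\det(z^2-Y_0Y_0^*)}=\frac Qz,\qquad G=B-\frac{Byy^*B}Q,\qquad z\,r^*(Y^*Y-z^2)^{-1}r=-\frac1Q. \tag{11}$$

Note that $z/(s^2-z^2)=\frac12\sum_\pm(\pm s-z)^{-1}$. Hence $G_{ii}$, $B_{ii}$ and $-1/Q$ are Stieltjes transforms of probability measures. Each such function $h$ satisfies $|h|^2\le\operatorname{Im}h/t$, and $\operatorname{Im}h$ is an average of translates of $p_t$. Likewise,
$$B^*B=BB^*\preceq\operatorname{Im}B/t. \tag{12}$$

Since $N=-t\operatorname{Im}U'$, (11) and (T4) show that the counts $N$ of $Y$ and $Y_0$ differ by at most $2$. Therefore:

$(*)$ *For every value of $\xi$, the functions $\mu,\eta,w,W$ of $Y$ are within constant factors of those of $Y_0$.*

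Multiply the last identity in (11) by $\rho_j^2$ and sum over $j$. The matrices $\rho_j^2rr^*$ add up to $R^*R\preceq I$. Separating the kernel of $Y$, we obtain
$$\sum_j\rho_j^2\operatorname{Im}(-1/Q_j)\le\sum_\lambda p_t(x-\lambda)+x_0^2\,p_t(x). \tag{13}$$

**Changing one coordinate.** Let $e$ be a coordinate in position $(i,j)$. Adding $u$ to it replaces $y$ by $y+u\rho_j\mathbf e$, where $\mathbf e$ is the $i$th basis vector or $\mathrm i$ times that vector. So $Q$ is quadratic in $u$. Put
$$\alpha_1=\mathbf e^*By,\qquad\alpha_2=y^*B\mathbf e,\qquad\tau=\frac{\rho_j(\alpha_1+\alpha_2)}Q,\qquad\delta=\frac{\rho_j^2B_{ii}}Q .$$
By (11),
$$\partial_eU=\tau,\qquad\partial_e^2U=2\delta-\tau^2,\qquad\partial_e^3U=2\tau^3-6\tau\delta. \tag{14}$$

The matrix
$$\begin{pmatrix}G_{ii}&\alpha_1/Q\\ \alpha_2/Q&-1/Q\end{pmatrix}$$
is a compression of the resolvent of $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. Its imaginary part is thus positive semidefinite, which gives $|\alpha_1/Q-\overline{\alpha_2/Q}|^2\le4|G_{ii}|/|Q|$. Also $\alpha_1\alpha_2/Q=B_{ii}-G_{ii}$. It follows that
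$$|\tau|^2+|\delta|\lesssim\frac{\rho_j^2(|G_{ii}|+|B_{ii}|)}{|Q|}\lesssim\frac1t\operatorname{Im}\Big(G_{ii}+B_{ii}-\frac1Q\Big). \tag{15}$$

Let $\mathsf T_e(x,t)$ and $\mathsf D_e(x,t)$ be the suprema of $|\tau|$ and of $|\tau|^2+|\delta|$, respectively, over the disc $|z'-z|\le t/2$. Write $\langle h\rangle=\int_0^\infty h(x,t)\,w(x,t)\,dt/t$.

**Lemma 4.** *The function $\tilde F$ is $C^3$ in each coordinate, and*
$$|\tilde F(M)-\tilde F(M')|\lesssim\|M-M'\|_*,\qquad|\partial_e^2\tilde F|\lesssim\frac1\ell,\qquad|\partial_e^3\tilde F|\lesssim\int_J\langle\mathsf T_e^2\rangle^{1/2}\langle\mathsf D_e^2\rangle^{1/2}dx .$$
*In particular, $\sum_e(\partial_e\tilde F)^2\lesssim n$.*

*Proof.* Fix $x$ and put $\mathcal M=k\mu(x,\eta)\ge\max\{1,N(x,\eta)\}$. Property (i) gives
$$\frac{v^{20}}{k\mu(x,t)}\le\frac w{\mathcal M}. \tag{16}$$
For one point $\lambda$ we have $|\partial_\lambda N|\le p_t(x-\lambda)$. Hence $|\partial_\lambda\log\eta|\lesssim\langle p_t(x-\lambda)\rangle/\mathcal M$. By (9), and because $w\gtrsim1$ on $[\eta,3\eta]$, the total derivative of $\Theta(x,\eta)$ in $\lambda$ is $O(\langle p_t(x-\lambda)\rangle)$. Lemma 3(b) gives $|\partial_\lambda\tilde F|\lesssim1$, and (T3) gives the first bound. The gradient bound follows from $\|\cdot\|_*\le\sqrt n\|\cdot\|_F$.

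For the higher derivatives, set
$$(b_1,b_2,b_3)=(\mathsf T_e,\ \mathsf D_e,\ \mathsf T_e\mathsf D_e),\qquad(\beta_1,\beta_2,\beta_3)=\big(\langle\mathsf T_e\rangle,\ \langle\mathsf D_e\rangle,\ \langle\mathsf T_e^2\rangle^{1/2}\langle\mathsf D_e^2\rangle^{1/2}\big).$$
We have $b_1^2\le b_2$, $b_1b_2=b_3$ and $\langle b_l\rangle\le\beta_l$. Since $\langle1\rangle\lesssim1$, also $\beta_1^2\lesssim\beta_2$ and $\beta_1\beta_2\lesssim\beta_3$.

By (14) and Cauchy's estimates, $|\partial_e^lN|\lesssim b_l$ for $1\le l\le3$. Hence $|\partial_e^l\mu^{-40}|\lesssim\mu^{-40}b_l/(k\mu)$. The bounds $b_l\lesssim t^{-l}$, which follow from (15), justify differentiation under the integrals. With (4) and (16), we get
$$|\partial_e^l\log\eta|\lesssim\beta_l/\mathcal M .$$
At $t=\eta$, Cauchy's estimates also give $|(t\partial_t)^j\partial_e^l\Theta|\lesssim\beta_l$ for $l\ge1$ and $j+l\le3$. By (9), $|(t\partial_t)^j\Theta|\lesssim\mathcal M$ for $1\le j\le3$. The chain rule now yields $|\partial_e^l[\Theta(x,\eta(x))]|\lesssim\beta_l$.

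For $l=3$ this is the third bound. For $l=2$, combine it with (15), the inequality $w/t\le W/\ell$, (T4) and Lemma 3(b). ∎

## Appendix E: The Third Derivative under the Tilted Law

Let $M^{e,u}$ denote $M$ with $u$ added to coordinate $e$.

**Lemma 5.** *Let $0\le\theta\le\ell$, and let $\nu$ be the law of $M$ tilted by $e^{\theta\tilde F}$. For every real $u$,*
$$\mathbb E_\nu\sum_e\big(\partial_e^3\tilde F(M^{e,u})\big)^2\lesssim(1+|u|)^{36}L^2 .$$

*Proof.* In Steps 1–3 we condition on all columns except column $j$. By $(*)$, we may there take $\mu,\eta,w,W$ to be those of $Y_0$, so that they are not random. Let $\bar Q$ be the mean of $Q$ under the original law of $\xi$. Because the variances are at least one,
$$\mathcal N(z):=\frac{t\operatorname{Im}\bar Q(z)}{\rho_j^2}\ge t^2+t\operatorname{Im}\operatorname{tr}B\ge\frac k2\big(\mu(x,t)-1\big).$$

*Step 1: $Q$ is close to $\bar Q$ above a random height.* By (12),
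$$\|Bb\|^2+\rho_j^2\|B\|_F^2\le\operatorname{Im}\bar Q/t,\qquad\|By\|^2\le\operatorname{Im}Q/t,\qquad\|B\|\le1/t. \tag{17}$$
So by (T2) the event
$$|Q(z)-\bar Q(z)|\le\tfrac14\operatorname{Im}\bar Q(z) \tag{18}$$
fails with probability at most $Ce^{-c\mathcal N(z)}$ under the original law.

Let $h$ be the conditional density of $\xi$ under $\nu$, relative to the original law. By Lemma 4, $|\tilde F(\xi)-\tilde F(0)|\le C\|\xi\|$. Also
$$2C\ell\|\xi\|\le\frac kn\cdot\frac{\|\xi\|^2}{K^2}+C^2K^2k,\qquad\mathbb E\exp\Big(\frac kn\cdot\frac{\|\xi\|^2}{K^2}\Big)\le4^k .$$
Hence $\mathbb Eh^2\le e^{Ck}$.

Fix $x$, and put $t_l=2^l\eta(x)$ and $z_l=x+\mathrm it_l$. By (5), for $l$ at least a large constant $l_0$,
$$\mathcal N(z_l)\ge k\mu(x,t_l)/4\gtrsim k2^{l/2}. \tag{19}$$
By Cauchy–Schwarz, (18) then fails at $z_l$ with $\nu$-probability at most $Ce^{Ck-ck2^{l/2}}\le Ce^{-c2^{l/2}}$.

Let $\Lambda=\Lambda(x)$ be the least $2^l\ge2^{l_0}$ such that (18) holds at all $z_{l'}$ with $l'\ge l$. Then
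$$\mathbb E_\nu\Lambda^9\lesssim1,\qquad\mathbb E_\nu\Lambda^{-6}\gtrsim1. \tag{20}$$

*Step 2: comparison at every height.* Put $\Lambda_u=\Lambda(1+|u|)^4$. Let $\hat Q$ be either $Q$ or its value at $M^{e,u}$, for any coordinate $e$ in column $j$. If $2^l\ge\Lambda_u$, then (17)–(19) give, at $z_l$,
$$|\hat Q-Q|\le2|u|\rho_j\|By\|+\frac{u^2\rho_j^2}{t_l}\le\Big(\frac{3|u|}{\sqrt{\mathcal N}}+\frac{u^2}{\mathcal N}\Big)\operatorname{Im}\bar Q\le\frac14\operatorname{Im}\bar Q,$$
provided $l_0$ is large. Thus $|\hat Q|\asymp|\bar Q|$ and $\operatorname{Im}\hat Q\asymp\operatorname{Im}\bar Q$ at these points.

Given $z=x+\mathrm it$, put $\Omega=\Lambda_u\max(1,\eta/t)$. Choose the least $l$ with $t_l\ge\max(t,\Lambda_u\eta)$, so that $t_l\le2\Omega t$. Apply (T4) to $\hat Q$ and $\bar Q$. For $|z'-z|\le3t/4$ we obtain
$$\Omega^{-2}\lesssim\frac{|\hat Q(z')|}{|\bar Q(z)|}\lesssim\Omega^2,\qquad\Omega^{-2}\lesssim\frac{\operatorname{Im}\hat Q(z')}{\operatorname{Im}\bar Q(z)}\lesssim\Omega^2. \tag{21}$$
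Moreover $|\hat Q(z')|\gtrsim(t/t_l)\operatorname{Im}\bar Q(z_l)$. With (19) and $v\lesssim1$, this gives
$$\frac{\rho_j^4}{t|\hat Q(z')|^2}\lesssim\Omega^3\frac{t_l}{\mathcal N(z_l)^2}\lesssim\Omega^3\eta. \tag{22}$$

*Step 3: summing over the column.* Evaluate $\mathsf T_e$, $\mathsf D_e$ and $G$ at $M^{e,u}$. By (15), (22) and (T4),
$$\mathsf D_e^2\lesssim\Omega^3\eta\,\operatorname{Im}(G_{ii}+B_{ii}).$$
Hence $\langle\mathsf D_e^2\rangle\lesssim\Lambda_u^3\eta\,d_e(x)$, where $d_e(x)=\int W\operatorname{Im}(G_{ii}+B_{ii})\,dt/t$. By Lemma 3(b), $\int d_e\,dx\lesssim1$.

At $M^{e,u}$ we have $\tau=\rho_j(\alpha_1+\alpha_2+2u\rho_jB_{ii})/\hat Q$, where $\alpha_1,\alpha_2$ are computed at $M$. The numerator is holomorphic in $z$. Its squared supremum on the disc of radius $t/2$ is therefore at most a constant times its mean square on the disc of radius $3t/4$. Sum over the coordinates in column $j$, and use (17) and (21):
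$$\sum_e\mathsf T_e^2\lesssim\frac{\Omega^6\rho_j^2\,\bar q}t,\qquad\bar q:=\frac{\operatorname{Im}\bar Q}{|\bar Q|^2}.$$
Lemma 4 and Cauchy–Schwarz in $x$ now give
$$\sum_e\big(\partial_e^3\tilde F(M^{e,u})\big)^2\lesssim\int_J\Lambda_u^3\,\eta\sum_e\langle\mathsf T_e^2\rangle\,dx\lesssim\rho_j^2\int_J\Lambda_u^9\,\big\langle\max(1,\eta/t)^7\,\bar q\big\rangle\,dx .$$
By (21) with $u=0$, and by (20), we have $\bar q\lesssim\max(1,\eta/t)^6\,\mathbb E_\nu\operatorname{Im}(-1/Q)$. So the conditional expectation of the column sum is at most
$$C(1+|u|)^{36}\;\mathbb E_\nu\int_J\int_0^\infty W\,\rho_j^2\operatorname{Im}(-1/Q_j)\,\frac{dt}t\,dx .$$

*Step 4: summing over the columns.* By $(*)$ we may replace $W$ by the weight of $Y$, which does not depend on $j$. Remove the conditioning, sum over $j$, and apply (13). By Lemma 3(b), the first term of (13) contributes $O(n)$.

If $x_0\le2C_0L$, the second term contributes $O(L^2)$ for the same reason. Otherwise $x\ge x_0/2$ on $J$, so $x_0^2p_t(x)\le4t$. Lemma 3(a) then bounds its contribution by $O(L\sqrt n)=O(L^2)$. ∎

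## Appendix F: Proof of Theorem 1 and Corollary 1

*Proof of Theorem 1.* Given $\theta>0$, take $k=C_1(1+\theta\sqrt n)$ with $C_1$ large.

Suppose first that $k\le n$. Then $\theta\le\ell/C_1$, so Lemma 4 gives $|\vartheta\,\partial_e^2\tilde F|\le c_0$ for $0<\vartheta\le\theta$. Apply (T1), then Lemma 1 in each coordinate, then Lemmas 4 and 5:
$$\mathrm{KL}(\nu_\vartheta\|P)\lesssim\vartheta^2\Big(n+L^2\int_{\mathbb R}e^{-|u|}(1+|u|)^{36}du\Big)\lesssim\vartheta^2L^2 .$$
Thus $\log\mathbb Ee^{\theta(\tilde F-\mathbb E\tilde F)}\lesssim\theta^2L^2$. If $k>n$, both this bound and (10) hold with $\tilde F=0$, because $n|J|\lesssim kL$.

In either case, (10), Lemma 2 and Cauchy–Schwarz give
$$\log\mathbb Ee^{\theta(F-\mathbb EF)/2}\lesssim\theta^2L^2+\theta kL+\theta\sqrt n+\theta^2n\lesssim\theta L+\theta^2L^2 .$$
The same holds for $-g$. Chernoff's bound with $\theta=\beta/L$ gives
$$\mathbb P\big(|F-\mathbb EF|>C(1+\beta)L\big)\le2e^{-\beta^2}.$$
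For a centered variable this tail bound implies (1).

Chernoff's bound applied to (1) gives the first part of (2). Jensen's inequality and (1) at $\theta=1$ give $0\le\log\mathcal E(f)-n\mathbb Ef_0\le C\sigma^2$, which yields the second part. ∎

*Proof of Corollary 1.* Let $\lambda$ run over the eigenvalues of $H$. Take $L=\sqrt n+\|A\|$ and $J=[-C_0L,C_0L]$. Lemma 2 follows by applying its net argument to the linear forms $\operatorname{tr}(SM)$. Appendix C is unchanged.

In Appendices D and E, let $H_0$ be $H$ without row and column $j$, and let $y$ be the off-diagonal part of column $j$. Set
$$\rho_j=1,\qquad G=(H-z)^{-1},\qquad B=(H_0-z)^{-1},\qquad Q=z-H_{jj}+y^*By .$$
Schur's formulas give $\det(z-H)=Q\det(z-H_0)$, $G_{jj}=-1/Q$ and $G_{ii}=B_{ii}-\alpha_1\alpha_2/Q$. The $2\times2$ matrix before (15) is a compression of $G$, and (13) holds without its last term. Conditioning on everything except $y$, the proofs of Lemmas 4 and 5 therefore apply to the off-diagonal coordinates.

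In each of the $n$ diagonal coordinates, $\varphi=\vartheta\tilde F$ is $C\vartheta$-Lipschitz. The first inequality in (3) and the variational formula give $\mathrm{KL}\le\log\mathbb Ee^{2(\varphi-\mathbb E\varphi)}\lesssim\vartheta^2$. The proof now ends as above. ∎

## Appendix G: Proof of Theorem 2

Rescale so that the coordinates lie in $[-1,1]$. We use (T1), (T3), and the relations (3), (9), (11), (14) and (15), none of which depends on Definition 1.

Given $\theta>0$, now put
$$\ell=C_1(\theta+\sqrt\theta),\qquad\tilde F=\int_0^\infty g'(x)\,\Theta(x,\ell)\,dx .$$
By (9), $|F-ng(0)-\tilde F|\lesssim n\ell$. Since $|\partial_\lambda\tilde F|\lesssim1$, (T3) gives $|\partial_e\tilde F|\lesssim1$ and $\sum_e(\partial_e\tilde F)^2\lesssim n$. By (14) and (15), $|\partial_e^2\tilde F|\lesssim1/\ell$.

Define
$$c_e=\sum_{t\in\{\ell,2\ell\}}\int_{\mathbb R}|\tau_e(x+\mathrm it)|^2dx .$$
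Since $\tau_e=\operatorname{tr}[(YY^*-z^2)^{-1}\partial_e(YY^*)]$, we have
$$\sum_e|\tau_e|^2\lesssim\sum_a\frac{s_a^2}{|s_a^2-z^2|^2}\le\sum_\lambda\frac1{|\lambda-z|^2}.$$
Hence $\sum_ec_e\lesssim n/\ell$.

Fix all coordinates except $e$, and write $\phi$ for $\tilde F$ as a function of that coordinate. Take two values $a_1,a_2\in[-1,1]$, and put $d=(a_2-a_1)/2$. Subscripts $1,2$ indicate evaluation at these values. The trapezoid rule is exact for the derivative of the quadratic $Q$, so
$$Q_2(1-d\tau_2)=Q_1(1+d\tau_1).$$
Both $Q_1$ and $Q_2$ lie in the upper half-plane. Therefore
$$\arg Q_2-\arg Q_1=d\operatorname{Im}(\tau_1+\tau_2)+O(|\tau_1|^2+|\tau_2|^2).$$
This follows from Taylor's formula when $|\tau_1|,|\tau_2|\le\frac12$, and from $|\arg Q_2-\arg Q_1|\le\pi$ otherwise.

Integrate against $g'$, and recall that $|\phi(a_2)-\phi(a_1)|\lesssim1$. We obtain
$$(\phi(a_2)-\phi(a_1))^2\lesssim\Gamma_e(a_1)+\Gamma_e(a_2),\qquad\Gamma_e=(\partial_e\tilde F)^2+c_e .$$

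Let $\varphi=\vartheta\phi$ with $0<\vartheta\le\theta$. For large $C_1$ we have $|\varphi''|\le\frac12$. If $|\varphi'(0)|\ge1$, then $|\varphi'|\asymp|\varphi'(0)|$ on $[-1,1]$, and (3) gives $\mathrm{KL}\lesssim\mathbb E_\nu\varphi'^2$. Otherwise $h\asymp1$, and (3) gives $\mathrm{KL}\lesssim\vartheta^2\mathbb E_\nu\Gamma_e$. The latter bound thus holds in both cases.

Since $\sum_e\Gamma_e\lesssim n(1+1/\ell)$, (T1) yields
$$\log\mathbb Ee^{\theta(F-\mathbb EF)}\lesssim n\theta^2(1+1/\ell)+n\theta\ell\lesssim n(\theta^2+\theta^{3/2}).$$
Apply Chernoff's bound to $\pm g$ with $\theta=\min\{\beta/\sqrt n,\ (\beta^2/n)^{2/3}\}$. With probability at least $1-2e^{-\beta^2}$,
$$|F-\mathbb EF|\lesssim\beta\sqrt n+\beta^{2/3}n^{2/3}.$$
Undoing the scaling completes the proof. ∎

## Appendix H: Proof of Proposition 1 and Corollaries 2 and 3

*Proof of Proposition 1.* Let $M_{ij}=\sqrt{\log n}\;\varepsilon_{ij}b_{ij}$, with independent uniform signs $\varepsilon_{ij}$ and Bernoulli$(1/n)$ variables $b_{ij}$. Then $\mathbb Ee^{M_{ij}^2}\le2$ and $nf_0=\|M\|_*/\sqrt n$.

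By convexity, changing $b_{ij}$ from $0$ to $1$ cannot decrease the average of $\|M\|_*$ over $\varepsilon_{ij}$. It increases it by $\sqrt{\log n}$ when row $i$ and column $j$ are otherwise zero, an event of probability at least $e^{-2}$. Bessel's inequality for the orthogonal variables $b_{ij}-1/n$ gives
$$\operatorname{Var}\|M\|_*\ge n^2\cdot\frac1n\Big(1-\frac1n\Big)e^{-4}\log n .$$
Dividing by $n$ proves the claim. ∎

*Proof of Corollary 2.* Apply Theorem 1 to whichever of $H$ and $H^*$ has fewer rows, with $g(x)=\log(1+\gamma x^2)$. Here $\|g\|_{\mathcal L}=\sqrt\gamma$. By the Cauchy–Binet formula, $\mathcal E(f)$ equals the displayed sum; this is [1, Lemma 2]. ∎

*Proof of Corollary 3.* The interval $J/\sqrt n$ has bounded length. Freezing a 1-Lipschitz function outside it changes its integral against $\hat\mu-\mathbb E\hat\mu$ by at most $(T+\mathbb ET)/n^{3/2}$. By Lemma 2, this exceeds $\delta/2$ with probability at most $2e^{-cn^2\delta^2}$.

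Modulo constants, the frozen functions have a uniform $\delta/8$-net of size $e^{C/\delta}$. Apply Theorem 1 with deviation $\delta/4$ to each member of the net. The union bound gives $2e^{C/\delta-cn^2\delta^2}$, which suffices for $\delta\ge Cn^{-2/3}$. ∎
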